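\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\into}{\mathbin{\lrcorner}}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tPhi}{\tilde\Phi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Torsion and the Bergman Projection]{A Sharp Torsion Condition for Sobolev Regularity of the Bergman Projection in Hermitian Manifolds}
\author{Claude}
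\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32W05, 32U10, 53C55}
\keywords{Bergman Projection, Diederich-Forn{\ae}ss Index, Hermitian manifolds, torsion}

\begin{abstract}
Harrington showed that the Bergman projection of a Lipschitz domain in a Hermitian manifold is continuous in $W^s$ for $0\le s<\eta/2$ when a Diederich-Forn{\ae}ss inequality with a torsion term holds for the exponent $\eta$ and for a second, smaller exponent. We show that the second exponent is unnecessary, that the defining function need only be continuous, and that half of the torsion term suffices. We also obtain a weak-type estimate at the endpoint. On complex surfaces no torsion term is needed at all, while in every dimension $n\geq 4$ the coefficient $\frac12$ cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\geq 2$ with a smooth Hermitian metric $g$, and let $L\to M$ be a holomorphic line bundle with a $C^2$ Hermitian metric. Throughout, $\Omega\subset M$ is a relatively compact domain with $\overline\Omega\neq M$, and $\delta=\dist(\cdot,\partial\Omega)$. The Bergman projection $P$ is the orthogonal projection of $L^2(\Omega,L)$ onto its subspace $A^2$ of holomorphic sections. We are interested in geometric conditions under which $P$ preserves the $L^2$ Sobolev space $W^s(\Omega,L)$.

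Pseudoconvexity is not enough, even in $\mathbb C^2$. For each $s>0$, Barrett \cite{Bar92} found a worm domain of Diederich and Forn{\ae}ss \cite{DiFo77a} on which $P$ does not preserve $W^s$. In the other direction, Berndtsson and Charpentier \cite{BeCh00} proved continuity for $0\le s<\eta/2$ on bounded Lipschitz domains in $\mathbb C^n$ having a defining function $\rho$ with $-(-\rho)^\eta$ plurisubharmonic. Every bounded pseudoconvex Lipschitz domain has such an exponent $\eta>0$ \cite{DiFo77b,Har08}, and Cao, Shaw, and Wang \cite{CSW04} treated domains in $\mathbb{CP}^n$. For smoothly bounded domains in $\mathbb C^n$, exponents close to one are also related to estimates of higher order; see \cite{Koh99,PiZa14,LiSt22}.

The closest earlier work is that of Harrington \cite{Har24}, who extended the theorem of Berndtsson and Charpentier to Hermitian manifolds. There $\Omega$ need not be Stein or K\"ahler, and, as in the identities of Griffiths \cite{Gri66} and Demailly \cite{Dem86}, the torsion of the metric enters the estimates.

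To describe his result we need some notation. We identify a form $h=\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ having a Hermitian coefficient matrix with the Hermitian form $h(Z,\bar Z)=\sum h_{j\bar k}Z^j\bar Z^k$. Metrics are regarded as such forms. Set
\[
  \Theta=\Theta_M+\Theta_L,\qquad \Theta_M=-\ddbar\log\det(g_{j\bar k}),\qquad \Theta_L=-\ddbar\log\abs{e}^2_L,
\]
where $e$ is a local holomorphic frame for $L$. If $T_\nabla$ is the torsion of the Chern connection of $g$ and $\{W_j\}$ is an orthonormal frame for $T^{1,0}(M)$, set
\[
  \mathcal T(Z,\bar Z)=\sum_{j<k}\abs{\left<T_\nabla(W_j,W_k),Z\right>}^2 .
\]
This is the quantity written $|\tau_\nabla Z^\flat|^2$ in \cite{Har24}. For a constant $c\ge0$, consider the inequality
\begin{equation}
\label{eq:DF}
  (-\rho)^\eta\,\Theta-\ddbar(-\rho)^\eta\geq c\,(-\rho)^\eta\,\mathcal T\quad\text{on }\Omega.
\end{equation}
Suppose that $\partial\Omega$ is Lipschitz, that $\rho$ is a Lipschitz defining function which is $C^2$ in $\Omega$, and that \eqref{eq:DF} holds with $c=1$ for two exponents $\eta=a$ and $\eta=b$, where $0\le a<b\le1$. Then $P$ is continuous in $W^s(\Omega,L)$ for $0\le s<b/2$ by \cite[Theorems 1.3 and 1.4]{Har24}. A merely continuous $\rho$ is allowed in \cite[Theorem 1.5]{Har24}, provided that $a=0$ and the inequality at $b$ is strict.

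Both $P$ and $\Theta$ depend on $g$ only through its volume form, whereas $\mathcal T$ depends on the whole metric. One might therefore hope that the torsion term is an artifact of the proof.

\begin{question}
\label{q:main}
For which $c$ does \eqref{eq:DF}, for a single exponent $\eta$, imply that $P$ is continuous in $W^s(\Omega,L)$ for $0\le s<\eta/2$? Can one take $c=0$?
\end{question}

Our main result contains the three theorems of \cite{Har24} just quoted.

\begin{thm}
\label{thm:main}
Suppose that $\Omega$ has Lipschitz boundary. Let $0<\eta\le1$, and let $\rho$ be a continuous function on $\Omega$ that is comparable to $-\delta$. If \eqref{eq:DF} holds in the sense of currents with $c=\frac12$, then $P$ is continuous in $W^s(\Omega,L)$ for all $0\le s<\frac\eta2$. If $\eta<1$, we also have the endpoint estimate
\begin{equation}
\label{eq:endpoint}
  \int_{\{\delta<r\}}\abs{Pu}^2\,dV\le C\,r^\eta\norm{u}^2_{W^{\eta/2}(\Omega,L)}\quad\text{for all }r>0.
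\end{equation}
\end{thm}

In several situations the torsion can be ignored.

\begin{thm}
\label{thm:no_torsion}
Theorem \ref{thm:main} holds with $c=0$ in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $\Omega$ admits a K\"ahler metric;
\item a neighborhood of $\overline\Omega$ carries a smooth, closed, semipositive $(1,1)$-form whose rank is at least $n-1$ at every point.
\end{enumerate}
\end{thm}

In (1) the surface is arbitrary. In (2) the K\"ahler metric need not extend to the boundary; when $M$ itself is K\"ahler, the torsion can be removed by a change of metric and weight, as in \cite[Proposition 3.3]{Har24}. Case (3) covers the Hopf manifolds studied in \cite{Har24}, where we may use $\ddbar\log|z|^2$.

In general, however, one cannot take $c=0$, and Theorem \ref{thm:main} has the best constant.

\begin{thm}
\label{thm:sharp}
Let $n\ge4$, $0\le c<\frac12$, $0<b<1$, and $s_0>0$. There exist a Hermitian manifold $M$ of dimension $n$ and a relatively compact domain $\Omega\subset M$ with a smooth defining function $\rho$ such that, for the trivial Hermitian line bundle, \eqref{eq:DF} holds for every $0\le\eta\le b$, but $P$ is not continuous in $W^s(\Omega)$ for any $s\ge s_0$.
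\end{thm}

These examples carry a closed semipositive form of rank $n-2$, so the rank in Theorem \ref{thm:no_torsion}(3) cannot be lowered when $n\geq4$. We will also see that the range $s<\eta/2$ in Theorem \ref{thm:no_torsion} cannot be replaced by $s<C\eta$ for any $C>\frac12$ (Proposition \ref{prop:Inoue}).

Theorems \ref{thm:main} and \ref{thm:no_torsion} follow from weighted estimates that have absolute constants and require no boundary regularity.

\begin{thm}
\label{thm:weighted}
Let $\kappa$ be a positive continuous function on $\Omega$ that tends to zero at $\partial\Omega$ and satisfies $\kappa\Theta-\ddbar\kappa\ge c\kappa\mathcal T$ in the sense of currents. Assume that $c=\frac12$, or that $c=0$ and one of the conditions in Theorem \ref{thm:no_torsion} holds. Then for all $u\in L^2(\Omega,L)$, $r>0$, and $0\le t<1$,
\begin{align}
\label{eq:weak}
  \int_{\{\kappa<r\}}\abs{Pu}^2\,dV&\le 9r\int_\Omega\abs{u}^2\kappa^{-1}\,dV,\\
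\label{eq:strong}
  \int_\Omega\abs{Pu}^2\kappa^{-t}\,dV&\le\frac{18}{1-t}\int_\Omega\abs{u}^2\kappa^{-t}\,dV.
\end{align}
\end{thm}

For the Bergman kernel of a hyperconvex domain in $\mathbb C^n$, estimates like \eqref{eq:weak} with a smaller power of $r$ appear in the work of Chen \cite{Che17}.

For Theorem \ref{thm:weighted} we determine the best $c$ in every dimension: it is $0$ when $n=2$ and $\frac12$ when $n\ge3$ (Remark \ref{rem:three}). For Question \ref{q:main} one case remains open, since we do not know whether some $c<\frac12$ suffices when $n=3$. We also do not know whether \eqref{eq:endpoint} can always be improved to continuity in $W^{\eta/2}$.

The paper is organized as follows. Section \ref{sec:Sobolev} records the facts that we quote about Sobolev spaces and smoothing, and Section \ref{sec:geometry} constructs auxiliary metrics. In Section \ref{sec:basic} we prove the basic estimate, where the constant $\frac12$ appears. In Section \ref{sec:solution} we solve a divergence equation and deduce a Poincar\'e inequality for the single weight $\kappa$. Section \ref{sec:Bergman} shows that this inequality alone implies Theorem \ref{thm:weighted}, which is why no second exponent is needed. Theorems \ref{thm:main} and \ref{thm:no_torsion} are proved in Section \ref{sec:proofs}, and the examples are in Section \ref{sec:examples}.

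\section{Sobolev Spaces and Regularization}
\label{sec:Sobolev}

The spaces $W^s(\Omega,L)$ are defined by local trivializations and a partition of unity. If $\partial\Omega$ is Lipschitz and $0<s<\frac12$, then
\begin{equation}
\label{eq:Hardy}
  \norm{\delta^{-s}u}_{L^2}\le C\norm{u}_{W^s}\quad\text{for all }u\in W^s(\Omega,L),
\end{equation}
and every holomorphic section $f$ with $\delta^{-s}f\in L^2$ belongs to $W^s(\Omega,L)$, with
\begin{equation}
\label{eq:reverse_Hardy}
  \norm{f}_{W^s}\le C\norm{\delta^{-s}f}_{L^2}.
\end{equation}
The first estimate is \cite[Theorem 1.4.4.3]{Gri85}, and the second follows from \cite[Proposition 4.15]{JeKe95} and \cite[Lemma 1]{Det81}. See \cite[Section 2]{Har24} for the passage to manifolds.

We use Richberg's theorem \cite{Ric68} in the following form (see \cite[Lemma 2.15]{Dem92}).

\begin{lem}
\label{lem:Richberg}
Let $v$ be a continuous real function on $\Omega$ with $\ddbar v\ge\gamma$, where $\gamma$ is a continuous Hermitian form. For every Hermitian metric $g_0$ and every continuous function $\mu>0$ on $\Omega$, there is $\tilde v\in C^\infty(\Omega)$ with $|\tilde v-v|\le\mu$ and $\ddbar\tilde v\ge\gamma-\mu g_0$.
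\end{lem}

Our hypotheses contain no strict positivity with which to absorb the loss $\mu g_0$. We will instead carry this loss through the estimates and show that its contribution tends to zero.

\section{Hermitian Geometry}
\label{sec:geometry}

For a smooth Hermitian form $h$ and $Z\in T^{1,0}(M)$, define the $(0,2)$-form
\[
  T_hZ=-Z\into\dbar h=\sum_{j,k,l}(\partial_{\bar k}h_{j\bar l})Z^j\,d\bar z_k\wedge d\bar z_l.
\]
It is linear in $h$ and vanishes when $h$ is closed. When $h$ is a metric with orthonormal coframe $\{\theta^j\}$, we declare the forms $\bar\theta^j\wedge\bar\theta^k$, $j<k$, to be orthonormal. Norms of forms decrease when the metric increases. Since
$\left<T_\nabla(\partial_k,\partial_l),Z\right>=\sum_j(\partial_kg_{l\bar j}-\partial_lg_{k\bar j})\bar Z^j$, we have
\begin{equation}
\label{eq:torsion}
  \mathcal T(Z,\bar Z)=\abs{T_gZ}_g^2.
\end{equation}

On surfaces we use a Dirichlet version of Gauduchon's conformal normalization \cite{Gau77}.

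\begin{lem}
\label{lem:Gauduchon}
If $n=2$, there are a Hermitian metric $g_0$ on a neighborhood of $\overline\Omega$ and a constant $c_0>0$ such that $\omega_0=ig_0$ satisfies $i\ddbar\omega_0\le-c_0\,\omega_0^2$ on $\overline\Omega$.
\end{lem}

\begin{proof}
Choose a relatively compact domain $\Omega'\supset\overline\Omega$ with smooth, nonempty boundary, and put $\omega=ig$. The real elliptic operator $Ev=i\ddbar v\wedge\omega/\omega^2$ has no term of order zero, so its Dirichlet problem on $\Omega'$ is uniquely solvable. By the Fredholm alternative, the same is true for its formal adjoint $E^*v=i\ddbar(v\omega)/\omega^2$. Let $E^*\chi=-1$ with $\chi|_{\partial\Omega'}=0$.

Given a smooth function $\phi\ge0$, solve $Ev=-\phi$ with $v|_{\partial\Omega'}=0$. Then $v\ge0$ by the maximum principle, so $\int\chi\phi\,\omega^2=\int v\,\omega^2\ge0$. Hence $\chi\ge0$. At an interior zero of $\chi$ we would have $E^*\chi=E\chi\ge0$, so in fact $\chi>0$ on $\Omega'$. Take $g_0=\chi g$.
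\end{proof}

We treat the four cases of Theorem \ref{thm:weighted} together by fixing a metric $g_0$ and semipositive forms $\beta$ and $N$ on $\Omega$:
\begin{itemize}
\item[(A)] If $c=\frac12$, let $g_0=g$, $\beta=0$, and $N=\frac12\mathcal T$.
\item[(B)] If $\Omega$ is K\"ahler, let $g_0$ be a K\"ahler metric on $\Omega$, and let $\beta=N=0$.
\item[(C)] Under condition (3) of Theorem \ref{thm:no_torsion}, let $g_0=g$, let $\beta$ be the given closed form, and let $N=0$.
\item[(D)] If $n=2$, let $g_0$ be given by Lemma \ref{lem:Gauduchon}, and let $\beta=N=0$.
\end{itemize}
In each case $N\le Cg_0$, and the hypothesis of Theorem \ref{thm:weighted} reads
\begin{equation}
\label{eq:hypothesis}
  -\ddbar\kappa\ge\kappa(N-\Theta).
\end{equation}

\begin{lem}
\label{lem:metric}
In cases (A), (B), and (C) there is a constant $C$ with the following property. If $0<\theta\le\sigma\le\frac12$ and $H\ge-\sigma g_0$ is a smooth closed Hermitian form on $\Omega$, then $h=\beta+\sigma g_0+\theta H$ satisfies $h\ge\beta+\frac\sigma2g_0$ and
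\[
  \tfrac12\abs{T_hZ}_h^2\le N(Z,\bar Z)+C\sigma\abs{Z}_{g_0}^2.
\]
\end{lem}

\begin{proof}
We have $h\ge\beta+(1-\sigma)\sigma g_0$ and $T_h=\sigma T_{g_0}$. In case (B), $T_h=0$. In case (A), \eqref{eq:torsion} gives $|T_hZ|_h^2\le(1-\sigma)^{-2}\mathcal T(Z,\bar Z)$, which suffices because $\mathcal T\le Cg$ on $\overline\Omega$.

In case (C), let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\beta$ with respect to $g$. By compactness, $\lambda_2\ge\lambda>0$ on $\overline\Omega$. Thus $(\lambda_j+\frac\sigma2)(\lambda_k+\frac\sigma2)\ge\frac{\lambda\sigma}2$ whenever $j<k$, and $|T_hZ|^2_h\le2\sigma\lambda^{-1}\mathcal T(Z,\bar Z)$.
\end{proof}

\section{The Basic Estimate}
\label{sec:basic}

By a \emph{weight} we mean a continuous Hermitian metric on $L\otimes K_M^{-1}$ over $\Omega$, written locally as $e^{-\varphi}$. Here $K_M$ is the canonical bundle. If $d\lambda$ is Lebesgue measure in local coordinates, then
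\[
  (u,v)_\varphi=\int_\Omega u\bar v\,e^{-\varphi}\,d\lambda
\]
is well defined for sections of $L$, and we write $L^2(\varphi)$ for the resulting space. The difference of two weights is a function.

A \emph{field} is a section $V=\sum V^j\partial_j$ of $T^{1,0}(\Omega)\otimes L$. For a semipositive form $h$ we write $\norm{V}^2_{h,\varphi}=\int_\Omega h(V,\bar V)e^{-\varphi}d\lambda$. Define
\[
  \Div_\varphi V=e^{\varphi}\sum_j\partial_j(e^{-\varphi}V^j),\qquad
  D_hV=\sum_{j,k,l}h_{j\bar l}(\partial_{\bar k}V^j)\,d\bar z_k\wedge d\bar z_l.
\]
These are a section of $L$ and an $L$-valued $(0,2)$-form, and
\begin{equation}
\label{eq:dbar}
  \dbar(V\into h)=D_hV+T_hV.
\end{equation}

The next estimate starts from H\"ormander's identity \cite{Hor65}. As in Siu's $\ddbar$-Bochner-Kodaira method \cite{Siu82}, we write the identity in a form that involves no metric on $M$.

\begin{prop}
\label{prop:basic}
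Let $\varphi$ be a smooth weight, $H=\ddbar\varphi$, and let $\Phi$ be a smooth exhaustion function for $\Omega$. Let $h$ be a smooth Hermitian metric on $\Omega$ such that $\pm H\le Ch$ and $\partial\Phi\wedge\dbar\Phi\le Ch$ for some $C$. Let $V$ be a smooth field such that $|V|_h$, $\Div_\varphi V$, and $|D_hV|_h$ are square integrable with weight $\varphi$. Then
\begin{equation}
\label{eq:basic}
  \int_\Omega H(V,\bar V)e^{-\varphi}d\lambda\le\norm{\Div_\varphi V}_\varphi^2+\frac12\int_\Omega\abs{D_hV}_h^2e^{-\varphi}d\lambda.
\end{equation}
Moreover, if $u,w\in L^2(\varphi)$, $u$ is of class $C^1$, and $\dbar u=w\,\dbar\Phi$, then
\begin{equation}
\label{eq:parts}
  (\Div_\varphi V,u)_\varphi=-(V\Phi,w)_\varphi.
\end{equation}
\end{prop}

\begin{proof}
Locally, let $\nabla_j=\partial_j-\varphi_j$. The formal adjoint of $\nabla_j$ is $-\partial_{\bar j}$, and $[\nabla_j,\partial_{\bar k}]=\varphi_{j\bar k}$. If $W$ is a smooth field with compact support in a coordinate patch, two integrations by parts give
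\begin{equation}
\label{eq:identity}
  (\Div_\varphi V,\Div_\varphi W)_\varphi=\int_\Omega\Big(H(V,\bar W)+\sum_{j,k}\partial_{\bar k}V^j\,\overline{\partial_{\bar j}W^k}\Big)e^{-\varphi}d\lambda.
\end{equation}
The sum is a natural contraction of $\dbar V$ with $\overline{\dbar W}$, so every term is independent of coordinates. By a partition of unity, \eqref{eq:identity} holds for all compactly supported $W$.

At a given point choose coordinates with $(h_{j\bar k})$ equal to the identity, and put $A_{kj}=\partial_{\bar k}V^j$. Then
\[
  \sum_{j,k}A_{kj}\overline{A_{jk}}=\frac14\sum_{j,k}\abs{A_{kj}+A_{jk}}^2-\frac12\sum_{j<k}\abs{A_{kj}-A_{jk}}^2\ge-\frac12\abs{D_hV}_h^2.
\]
This proves \eqref{eq:basic} when $V$ has compact support.

In general, let $\chi_k=\chi(\Phi/k)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,1]$, and $\chi=0$ on $[2,\infty)$. Then $\chi_k$ has compact support and $|\partial\chi_k|_h=O(1/k)$ uniformly. Hence $\chi_kV$, $\Div_\varphi(\chi_kV)$, and $D_h(\chi_kV)$ converge in norm to $V$, $\Div_\varphi V$, and $D_hV$, and \eqref{eq:basic} follows. Finally,
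\[
  (\Div_\varphi V,\chi_ku)_\varphi=-\big(V\Phi,\chi_kw+k^{-1}\chi'(\Phi/k)u\big)_\varphi,
\]
and $V\Phi\in L^2(\varphi)$. Letting $k\to\infty$ gives \eqref{eq:parts}.
\end{proof}

\section{Solving the Divergence Equation}
\label{sec:solution}

In this section and the next we assume the hypotheses of Theorem \ref{thm:weighted}. Let $\psi$ be the weight with $|u|^2e^{-\psi}d\lambda=|u|_L^2\,dV$, so that $\ddbar\psi=\Theta$. Set
\[
  \Phi=-\log\kappa,\qquad\varphi=\psi+\Phi.
\]
Then $\Phi$ is a continuous exhaustion function and $\norm{u}_\varphi^2=\int_\Omega|u|_L^2\kappa\,dV$. Let $A^2_\kappa$ be the space of holomorphic sections in $L^2(\varphi)$. Since $\kappa$ is bounded, $A^2\subset A^2_\kappa$.

\begin{lem}
\label{lem:smoothing}
For all $\sigma,\nu>0$ there are a smooth weight $\tphi$ and a smooth function $\tPhi$ such that $|\tphi-\varphi|\le\nu$, $|\tPhi-\Phi|\le\nu$, and
\begin{equation}
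\label{eq:H}
  H:=\ddbar\tphi\ge\partial\tPhi\wedge\dbar\tPhi+N-\sigma g_0.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:Richberg} to $-\kappa$, using \eqref{eq:hypothesis}. If the function $\mu$ is small enough, we obtain a smooth $\tilde\kappa>0$ with $|\log(\tilde\kappa/\kappa)|\le\frac\nu2$ such that $\tPhi=-\log\tilde\kappa$ satisfies
\[
  \ddbar\tPhi-\partial\tPhi\wedge\dbar\tPhi=-\tilde\kappa^{-1}\ddbar\tilde\kappa\ge N-\Theta-\tfrac\sigma2g_0.
\]
The same lemma, applied to the difference between $\psi$ and a smooth weight, gives a smooth weight $\tilde\psi$ with $|\tilde\psi-\psi|\le\frac\nu2$ and $\ddbar\tilde\psi\ge\Theta-\frac\sigma2g_0$. Take $\tphi=\tilde\psi+\tPhi$.
\end{proof}

Call $U$ a \emph{test field} for $\varphi$ if it has compact support and $e^{-\varphi}U$ is smooth in local coordinates. Then $\Div_\varphi U$ is defined. The map $U\mapsto\tilde U=e^{\tphi-\varphi}U$ is a bijection from the test fields for $\varphi$ onto the smooth compactly supported fields, and
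\[
  \Div_{\tphi}\tilde U=e^{\tphi-\varphi}\Div_\varphi U.
\]
Passing from $(U,\varphi)$ to $(\tilde U,\tphi)$ changes the squared norms of the field and of its divergence by factors between $e^{-\nu}$ and $e^\nu$.

Our aim is to replace a test field by a field with the same divergence for which the last term of \eqref{eq:basic} is controlled. Adding a small closed form to make the metric complete is a device from \cite{Dem82}.

\begin{prop}
\label{prop:solution}
Let $V_0$ be a test field for $\varphi$. There is a constant $C$ such that for every $0<\epsilon<1$ we can find $\tphi$, $\tPhi$, $h$, and $V$ satisfying the hypotheses of Proposition \ref{prop:basic}, with $|\tphi-\varphi|\le\epsilon$, $|\tPhi-\Phi|\le\epsilon$,
\[
  \Div_{\tphi}V=e^{\tphi-\varphi}\Div_\varphi V_0,\quad\text{and}\quad
  \Vert V\tPhi\Vert^2_{\tphi}\le\norm{\Div_{\tphi}V}^2_{\tphi}+C\epsilon.
\]
\end{prop}

\begin{proof}
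We will take $\tphi$ and $\tPhi$ from Lemma \ref{lem:smoothing}, for suitable $\sigma$ and $\nu\le\epsilon$. The metric $h$ will dominate positive multiples of both $g_0$ and $H$, so by \eqref{eq:H} it will satisfy the hypotheses of Proposition \ref{prop:basic}. It then suffices to find a smooth $V$ with the required divergence such that $\norm{V}_{h,\tphi}<\infty$ and
\begin{equation}
\label{eq:goal}
  \tfrac12\abs{D_hV}_h^2\le N(V,\bar V)+C\sigma\abs{V}^2_{g_0},\qquad \sigma\norm{V}^2_{g_0,\tphi}\le C\epsilon.
\end{equation}
Indeed, after substituting \eqref{eq:H} and \eqref{eq:goal} in \eqref{eq:basic}, the finite quantity $\norm{V}^2_{N,\tphi}$ cancels and the desired estimate remains.

\emph{Cases (A), (B), and (C).} Let $\mathcal V$ be the set of test fields for $\varphi$ having the same divergence as $V_0$, and let $m=\inf_{U\in\mathcal V}\norm{U}^2_{\beta,\varphi}$. Choose first $U\in\mathcal V$, then $\sigma\le\frac12$, and then $\nu\le\epsilon$, so that
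\[
  e^\nu\norm{U}^2_{\beta+\sigma g_0,\varphi}<m+\epsilon\quad\text{and}\quad e^{-\nu}m\ge m-\epsilon.
\]
Apply Lemma \ref{lem:smoothing}. Since $\tilde U$ has compact support, we can choose $0<\theta\le\sigma$ so that $h=\beta+\sigma g_0+\theta H$ satisfies $\Vert\tilde U\Vert^2_{h,\tphi}<m+\epsilon$.

Let $V$ be the element of least norm in the closure of the affine space $e^{\tphi-\varphi}\mathcal V$ with respect to $\norm{\cdot}_{h,\tphi}$. It has the required divergence in the sense of distributions. Since $\beta\le h$, every element of this closure satisfies $\norm{\cdot}^2_{\beta,\tphi}\ge m-\epsilon$. Therefore
\[
  \tfrac\sigma2\norm{V}^2_{g_0,\tphi}\le\norm{V}^2_{h,\tphi}-\norm{V}^2_{\beta,\tphi}\le2\epsilon.
\]

By minimality, $V$ is orthogonal to all smooth compactly supported fields with zero divergence. These include $W^l=e^{\tphi}\sum_k\partial_ka^{lk}$, where $(a^{lk})$ is any skew-symmetric matrix of test functions in a coordinate patch. Orthogonality to these fields says that $\dbar(V\into h)=0$. The operator $V\mapsto(\dbar(V\into h),\Div_{\tphi}V)$ has injective symbol, since up to a sign and terms of order zero it is $\dbar\oplus\dbar^*$ applied to $V\into h$. Hence $V$ is smooth. By \eqref{eq:dbar}, $D_hV=-T_hV$, and Lemma \ref{lem:metric} completes the proof of \eqref{eq:goal}.

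\emph{Case (D).} Here $D_hV=0$ is a single scalar equation, and we solve it exactly. Let $\sigma=\min\{\epsilon,\frac12,\frac{c_0}2\}$ and $\nu=\epsilon$, and apply Lemma \ref{lem:smoothing}. Put $h=g_0+\theta H$, where $0<\theta\le1$ is so small that $\Vert\tilde V_0\Vert^2_{h,\tphi}\le3\norm{V_0}^2_{g_0,\varphi}$. Then $h\ge\frac12g_0$, and $\omega_h=ih$ satisfies $d\omega_h=d\omega_0$. If $\lambda_1,\lambda_2\ge-\sigma$ are the eigenvalues of $H$ with respect to $g_0$, then
\begin{equation}
\label{eq:trace}
  iH\wedge\omega_h=\tfrac12(\lambda_1+\lambda_2+2\theta\lambda_1\lambda_2)\,\omega_0^2\ge-\sigma\omega_0^2,
\end{equation}
as one sees by considering the possible signs and using $2\theta\sigma\le1$.

Let $E=L\otimes K_M^{-1}$. A field $U$ corresponds to the $E$-valued form $\gamma_U=U^1dz_2-U^2dz_1$. Since $dz_j\wedge\gamma_U=U^jdz_1\wedge dz_2$,
\begin{equation}
\label{eq:forms}
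  i\gamma_U\wedge\overline{\gamma_U}\wedge\omega_h=4h(U,\bar U)\,d\lambda,\qquad
  \dbar\gamma_U\wedge\omega_h=-i\,dz_1\wedge dz_2\wedge D_hU.
\end{equation}
For $w\in C_0^\infty(\Omega,E)$, let $\nabla'w=\partial w-w\,\partial\tphi$, and let $U_w$ be the field with $\gamma_{U_w}=\nabla'w$. The operators $\partial_j-\tphi_j$ commute, so $\Div_{\tphi}U_w=0$. Let $\mathcal W$ be the completion of $C_0^\infty(\Omega,E)$ in the norm
\[
  \norm{w}_{\mathcal W}^2=\norm{U_w}^2_{h,\tphi}+\int_\Omega|w|^2e^{-\tphi}\omega_0^2.
\]
For smooth compactly supported $U$ and $w$, define
\begin{align*}
  B(U,w)&=\int_\Omega i\bar w\,e^{-\tphi}\,\dbar\gamma_U\wedge\omega_h\\
  &=\int_\Omega e^{-\tphi}\left(i\gamma_U\wedge\overline{\nabla'w}\wedge\omega_h+i\bar w\,\gamma_U\wedge\dbar\omega_0\right),
\end{align*}
where the second line follows from Stokes' theorem. Since $\dbar\omega_0$ is bounded on $\overline\Omega$ and $h\ge\frac12g_0$, \eqref{eq:forms} gives $|B(U,w)|\le C\norm{U}_{h,\tphi}\norm{w}_{\mathcal W}$, with $C$ depending only on $g_0$.

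Using $\dbar\nabla'+\nabla'\dbar=H$, we compute
\[
  2\re\big(i\bar w\,\dbar\nabla'w\big)e^{-\tphi}
  =\left(i\nabla'w\wedge\overline{\nabla'w}+i\,\overline{\dbar w}\wedge\dbar w+|w|^2iH\right)e^{-\tphi}-i\ddbar\big(|w|^2e^{-\tphi}\big).
\]
We wedge with $\omega_h$, integrate, and move $i\ddbar$ onto $\omega_h$ in the last term. Since $i\ddbar\omega_h=i\ddbar\omega_0$, Lemma \ref{lem:Gauduchon} and \eqref{eq:trace} give
\[
  2\re B(U_w,w)\ge4\norm{U_w}^2_{h,\tphi}+\frac{c_0}2\int_\Omega|w|^2e^{-\tphi}\omega_0^2.
\]
Extend $w\mapsto U_w$ and $B$ by continuity. The Lax-Milgram theorem provides $w\in\mathcal W$ with $\norm{w}_{\mathcal W}\le C\Vert\tilde V_0\Vert_{h,\tphi}$ such that $V=\tilde V_0+U_w$ satisfies $B(V,\cdot)=0$.

This $V$ has the required divergence, and $D_hV=0$ in the sense of distributions by \eqref{eq:forms}. As before, \eqref{eq:dbar} and ellipticity show that $V$ is smooth. Finally, $\norm{V}_{h,\tphi}$ is bounded independently of $\epsilon$ and $\sigma\le\epsilon$, so \eqref{eq:goal} holds.
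\end{proof}

By duality we obtain a Poincar\'e inequality in the spirit of Donnelly and Fefferman \cite{DoFe83}. From now on, $|\cdot|$ denotes the norm of $L$ in integrals against $dV$.

\begin{cor}
\label{cor:Poincare}
Let $u=\sum_jG_j(\kappa)f_j$ be a finite sum with $G_j\in C^1([0,\infty))$ and $f_j\in A^2_\kappa$, and set $u'=\sum_jG_j'(\kappa)f_j$. If $u$ is orthogonal to $A^2_\kappa$ in $L^2(\varphi)$, then
\[
  \int_\Omega\kappa\abs{u}^2dV\le\int_\Omega\kappa^3\abs{u'}^2dV.
\]
\end{cor}

\begin{proof}
Let $a=\Div_\varphi V_0$ for a test field $V_0$, and apply Proposition \ref{prop:solution}. Put $\tilde\kappa=e^{-\tPhi}$, $\tilde u=\sum G_j(\tilde\kappa)f_j$, and $\tilde w=-\tilde\kappa\sum G_j'(\tilde\kappa)f_j$. Then $\dbar\tilde u=\tilde w\,\dbar\tPhi$, so \eqref{eq:parts} gives
\[
  \abs{(a,\tilde u)_\varphi}^2=\abs{(\Div_{\tphi}V,\tilde u)_{\tphi}}^2\le\big(e^\epsilon\norm{a}_\varphi^2+C\epsilon\big)\,e^\epsilon\norm{\tilde w}_\varphi^2.
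\]
As $\epsilon\to0$, $\tilde\kappa\to\kappa$ uniformly, and we obtain $|(a,u)_\varphi|\le\norm{a}_\varphi\norm{\kappa u'}_\varphi$.

A section in $L^2(\varphi)$ is orthogonal to all such $a$ exactly when it is annihilated by $\dbar$ in the sense of distributions. Thus these $a$ are dense in the orthogonal complement of $A^2_\kappa$, and we may let $a\to u$.
\end{proof}

\section{Estimates for the Bergman Projection}
\label{sec:Bergman}

We first transfer Corollary \ref{cor:Poincare} to the unweighted inner product $(\cdot,\cdot)$ of $L^2(\Omega,L)$.

\begin{lem}
\label{lem:transfer}
Let $Y=\sum_jG_j(\kappa)f_j$ be a finite sum with $G_j\in C^1([0,\infty))$ and $f_j\in A^2$, and set $Y'=\sum_jG_j'(\kappa)f_j$. If $PY'=0$, then
\[
  2\re(Y,Y')\le\int_\Omega\kappa\abs{Y'}^2dV.
\]
\end{lem}

\begin{proof}
For $\epsilon>0$, the function $\theta_\epsilon=\kappa/(\kappa+\epsilon)$ is comparable to $\kappa$. Let $f_\epsilon$ be the orthogonal projection of $Y$ onto $A^2_\kappa$ with respect to the measure $\theta_\epsilon\,dV$. Then $u=(Y-f_\epsilon)/(\kappa+\epsilon)$ satisfies the hypotheses of Corollary \ref{cor:Poincare}, with $u'=(Y'-u)/(\kappa+\epsilon)$. Hence
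\[
  \int_\Omega\kappa|u|^2dV\le\int_\Omega\kappa\,\theta_\epsilon^2\,|Y'-u|^2dV\le\int_\Omega\kappa|Y'-u|^2dV.
\]
Expanding the square and using $\kappa u=\theta_\epsilon(Y-f_\epsilon)$, we find
\[
  2\re(\theta_\epsilon Y-\theta_\epsilon f_\epsilon,Y')\le\int_\Omega\kappa|Y'|^2dV.
\]
As $\epsilon\to0$, $\theta_\epsilon Y\to Y$ in $L^2$. Also $\norm{\theta_\epsilon f_\epsilon}^2\le\int\theta_\epsilon|f_\epsilon|^2dV\le\norm{Y}^2$, so $\theta_\epsilon f_\epsilon$ converges weakly along a subsequence. The limit is holomorphic because $\theta_\epsilon\to1$ locally uniformly, and it is therefore orthogonal to $Y'$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Fix $r>0$ and set
\[
  F=-\frac r{\kappa+r},\qquad m=\frac{dF}{d\kappa}=\frac r{(\kappa+r)^2}.
\]
Then
\begin{equation}
\label{eq:m}
  \kappa m\le\tfrac14,\qquad F^2=rm,\qquad m\le r^{-1},
\end{equation}
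and $\inf_\Omega m>0$. In particular, the self-adjoint operator $k\mapsto P(mk)$ is invertible on $A^2$.

Given $u\in L^2(\Omega,L)$, let $f=Pu$ and choose $k\in A^2$ with $P(mk)=f$. Since $\int m|k|^2dV=(f,k)=(u,k)$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:k}
  \int_\Omega m|k|^2dV\le\int_\Omega m^{-1}|u|^2dV.
\end{equation}
Let $Y=Fk-\kappa f$. Then $Y'=mk-f=(I-P)(mk)$, so $PY'=0$ and $\norm{Y'}\le\norm{mk}$. By Lemma \ref{lem:transfer},
\[
  2\re(Fk,Y')\le\int_\Omega\kappa|Y'|^2dV+2\re(\kappa f,Y')=\int_\Omega\kappa|mk|^2dV-\int_\Omega\kappa|f|^2dV.
\]
Together with \eqref{eq:m} and \eqref{eq:k}, this yields
\begin{align*}
  \int_\Omega\kappa|Pu|^2dV&\le\int_\Omega\kappa m^2|k|^2dV+2\norm{Fk}\norm{mk}\\
  &\le\frac94\int_\Omega m|k|^2dV\le\frac94\int_\Omega m^{-1}|u|^2dV.
\end{align*}
Thus $\kappa^{1/2}Pm^{1/2}$ has norm at most $\frac32$ on $L^2(\Omega,L)$, and so does its adjoint $m^{1/2}P\kappa^{1/2}$. Since $m\ge\frac1{4r}$ on $\{\kappa<r\}$, we obtain \eqref{eq:weak}.

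For \eqref{eq:strong} we may assume $t>0$. Split $u$ into its restrictions to $\{\kappa<r\}$ and $\{\kappa\ge r\}$. Using $\norm{P}\le1$ for the first part and \eqref{eq:weak} for the second, we get
\[
  \int_{\{\kappa<r\}}|Pu|^2dV\le2\int_{\{\kappa<r\}}|u|^2dV+18r\int_{\{\kappa\ge r\}}|u|^2\kappa^{-1}dV.
\]
Integrating against $t\,r^{-t-1}dr$ over $(0,\infty)$ gives \eqref{eq:strong} with the constant $2+\frac{18t}{1-t}\le\frac{18}{1-t}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:no_torsion}}
\label{sec:proofs}

Under the hypotheses of either theorem, $\kappa=(-\rho)^\eta$ satisfies the hypotheses of Theorem \ref{thm:weighted} and is comparable to $\delta^\eta$. The case $s=0$ is trivial. If $0<s<\frac\eta2$, then $s<\frac12$ and $t=2s/\eta<1$. By \eqref{eq:reverse_Hardy}, \eqref{eq:strong}, and \eqref{eq:Hardy},
\[
  \norm{Pu}_{W^s}\le C\norm{\delta^{-s}Pu}_{L^2}\le C'\norm{\delta^{-s}u}_{L^2}\le C''\norm{u}_{W^s}.
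\]
If $\eta<1$, then \eqref{eq:Hardy} also applies with $s=\frac\eta2$. Since $\{\delta<r\}\subset\{\kappa<Cr^\eta\}$, \eqref{eq:endpoint} follows from \eqref{eq:weak}. \qed

\section{Examples}
\label{sec:examples}

\subsection{Twistor Families of Tori}

We use a construction of non-K\"ahler manifolds that goes back to Blanchard \cite{Bla56}. Let $Y\subset\mathbb C^d$ be a domain with coordinates $z$, and let $\zeta:Y\to\mathbb{CP}^1$ be holomorphic and nonconstant. Regard $X=\mathbb C^2/(\mathbb Z+i\mathbb Z)^2$ as a flat real torus with coordinates $(p,q)$. We give $M=Y\times X$ the complex structure whose local holomorphic coordinates are
\[
  z,\qquad w_1=p+\zeta\bar q,\qquad w_2=q-\zeta\bar p
\]
where $\zeta\ne\infty$, and $z$, $w_1/\zeta$, $w_2/\zeta$ where $\zeta\ne0$. Put $e_1=dp+\zeta\,d\bar q$, $e_2=dq-\zeta\,d\bar p$, and $S=1+|\zeta|^2$. The flat product metric is Hermitian, and where $\zeta\neq\infty$ it is given by
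\[
  g=\sum_jdz_j\wedge d\bar z_j+S^{-1}(e_1\wedge\bar e_1+e_2\wedge\bar e_2).
\]
Since $dw_j\equiv e_j$ modulo $d\zeta$, we have $\det(g_{j\bar k})=S^{-2}$. From
\[
  de_1=S^{-1}d\zeta\wedge(\bar e_2+\bar\zeta e_1),\qquad de_2=-S^{-1}d\zeta\wedge(\bar e_1-\bar\zeta e_2)
\]
we obtain $\dbar g=-2S^{-2}d\zeta\wedge\bar e_1\wedge\bar e_2$. As $|\bar e_1\wedge\bar e_2|=S$, \eqref{eq:torsion} gives
\begin{equation}
\label{eq:twistor}
  \Theta_M=\frac{2\,d\zeta\wedge d\bar\zeta}{(1+|\zeta|^2)^2}=\frac12\mathcal T.
\end{equation}
By continuity, this holds on all of $M$.

Let $L$ be trivial, and let $\Omega=D\times X$ for a relatively compact domain $D\subset Y$. Holomorphic functions on $\Omega$ are constant on the compact fibers, and $dV$ is a product measure. Hence, on functions of $z$ alone, $P$ is the Euclidean Bergman projection of $D$, whatever $\zeta$ may be. On the other hand, for a smooth function $\kappa=e^{-\Phi}$, \eqref{eq:twistor} shows that $\kappa\Theta-\ddbar\kappa\ge c\kappa\mathcal T$ is equivalent to
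\begin{equation}
\label{eq:twistor_condition}
  (1-2c)\Theta_M+\ddbar\Phi\ge\partial\Phi\wedge\dbar\Phi.
\end{equation}
When $c<\frac12$, we can help this inequality by making $\zeta$ oscillate rapidly.

Fix $0\le c<\frac12$ and $0<b<1$. Let $\wp$ be the Weierstrass function of the lattice $2\pi(\mathbb Z+i\mathbb Z)$. The function $a=2(1-2c)|\wp'|^2(1+|\wp|^2)^{-2}$ is smooth, nonnegative, and doubly periodic, with mean value $a_0>0$. Let $v$ be a smooth, real, doubly periodic solution of $v_{\xi\bar\xi}=a_0-a$. Put $K=\sup|v_\xi|$, and fix $0<\epsilon<1$ with $\epsilon K^2<(1-b)a_0$.

\begin{lem}
\label{lem:oscillation}
Let $A\in\mathbb R$. For all sufficiently large integers $k$ the following holds. If $\zeta=\wp(k\xi)$ for a local holomorphic function $\xi$ on $Y$, and $\ell$ is a smooth local function on $Y$ with $\ddbar\ell\ge\partial\ell\wedge\dbar\ell$, then
\[
  \Phi=b\ell+A\im\xi+\epsilon v(k\xi)
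\]
satisfies \eqref{eq:twistor_condition}.
\end{lem}

\begin{proof}
Write $\Phi=b\ell+G$. By convexity,
\[
  \partial\Phi\wedge\dbar\Phi\le b\,\partial\ell\wedge\dbar\ell+\frac{\partial G\wedge\dbar G}{1-b}\le b\,\ddbar\ell+\frac{(|A|+\epsilon kK)^2}{1-b}\,d\xi\wedge d\bar\xi.
\]
By \eqref{eq:twistor},
\[
  (1-2c)\Theta_M+\ddbar G=k^2\big((1-\epsilon)a(k\xi)+\epsilon a_0\big)d\xi\wedge d\bar\xi\ge\epsilon a_0k^2\,d\xi\wedge d\bar\xi.
\]
Our choice of $\epsilon$ gives $(|A|+\epsilon kK)^2\le(1-b)\epsilon a_0k^2$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $R\ge\pi/(2s_0)$ and a smooth, even, convex function $\phi\ge0$ that vanishes exactly on $[-R,R]$. In $Y=\mathbb C\times(\mathbb C\setminus\{0\})$, let $D$ be the smoothly bounded worm domain with defining function
\[
  \rho_0=\big|z_1-e^{i\log|z_2|^2}\big|^2-1+\phi(\log|z_2|^2).
\]
By Barrett's theorem \cite{Bar92}, the Bergman projection of $D$ does not map $W^s(D)$ into itself when $s\ge\pi/(2R)$.

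Let $\xi$ be a local branch of $\log z_2$. The function
\[
  \rho_0e^{2\im\xi}=\abs{z_1e^{-i\xi}}^2-2\re\big(z_1e^{-2i\xi}\big)+\phi(2\re\xi)e^{2\im\xi}
\]
is plurisubharmonic because $\phi''+\phi\ge0$. (This is the usual proof that $D$ is pseudoconvex; see \cite[Section 6.4]{ChSh01}.) Hence $\ell=-\log(-\rho_0)-2\im\xi$ satisfies $\ddbar\ell\ge\partial\ell\wedge\dbar\ell$ on $D$.

For an integer $k\geq 1$, the functions $\zeta=\wp(k\xi)$ and $\rho=\rho_0e^{-\epsilon v(k\xi)/b}$ are single valued on $Y$. Moreover, $\rho$ is a smooth defining function for $\Omega=D\times X$, and
\[
  -b\log(-\rho)=b\ell+2b\im\xi+\epsilon v(k\xi).
\]
Fix $k$ large. By Lemma \ref{lem:oscillation}, \eqref{eq:twistor_condition} holds for $\Phi=-\eta\log(-\rho)$ when $\eta=b$. It also holds when $\eta=0$, and its left side minus its right side is concave in $\eta$. Thus \eqref{eq:DF} holds for all $0\le\eta\le b$.

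A function of $z$ belongs to $W^s(\Omega)$ if and only if it belongs to $W^s(D)$, so $P$ is not continuous in $W^s(\Omega)$ for $s\ge s_0$. This proves the theorem for $n=4$. For $n>4$, take the product with a flat complex torus of dimension $n-4$.
\end{proof}

\begin{rem}
\label{rem:three}
Theorem \ref{thm:weighted} fails for every $c<\frac12$ already when $n=3$, even with larger absolute constants. Take $Y=\mathbb C$, $\xi=z$, and $b=\frac12$. Let $D$ be the unit disc and $\ell=-\log(1-|z|^2)$. For each $A>0$, Lemma \ref{lem:oscillation} gives a complex structure for which $\kappa=(1-|z|^2)^{1/2}e^{-A\im z-\epsilon v(kz)}$ satisfies $\kappa\Theta-\ddbar\kappa\ge c\kappa\mathcal T$. If $u$ is the characteristic function of $\{|z|<\frac14\}$, then $Pu=\frac1{16}$. For $t=\frac12$, the integral on the left of \eqref{eq:strong} is at least $C^{-1}e^{A/4}$, and the one on the right is at most $Ce^{A/8}$, with $C$ independent of $A$. Now let $A\to\infty$.
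\end{rem}

\subsection{Domains over Inoue Surfaces}

Our last example shows that the range of $s$ in Theorem \ref{thm:no_torsion} is optimal to first order as $\eta\to0$.

\begin{prop}
\label{prop:Inoue}
For each $0<\eta<\frac12$ there is a Lipschitz domain of dimension $3$ satisfying the hypotheses of Theorem \ref{thm:no_torsion}(3), with $\Theta=0$, such that $A^2\ne\{0\}$ but $A^2\cap W^s(\Omega,L)=\{0\}$ for $s=\frac\eta{2(1-\eta)}$. In particular, $P$ does not preserve this space $W^s(\Omega,L)$.
\end{prop}

\begin{proof}
Let $\Sigma=\{(z_1,z_2):y=\im z_1>0\}/\Gamma$ be a compact Inoue surface \cite{Ino74}. Here $\Gamma$ is generated by the translations from a lattice $\Lambda\subset\mathbb R\times\mathbb C$ and by a map $(z_1,z_2)\mapsto(\alpha z_1,\mu z_2)$ taking $\Lambda$ onto itself, where $\alpha>1$. The projection of $\Lambda$ to $\mathbb R$ is dense.

Put $\sigma=\eta/(1-\eta)<1$. Let $\Lambda$ act trivially on a third variable $w\in\mathbb C$, let the last generator act by $w\mapsto\alpha^{-1/\sigma}w$, and let $M$ be the quotient. The invariant function $\xi=y^{1/\sigma}w$ identifies $M$ smoothly with $\Sigma\times\mathbb C$. Set
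\[
  \Omega=\{\re w>0,\ y<\re w^{-\sigma}\}/\Gamma=\Sigma\times\{\re\xi>0,\ |\xi|^\sigma<\cos(\sigma\arg\xi)\}.
\]
The planar factor is bounded by a segment and a smooth arc that meet transversally, so $\Omega$ is Lipschitz. Choose any metric on $M$ and let $L=K_M$ with the induced metric, so that $\Theta=0$. For large $C$, the invariant form $\ddbar(|\xi|^2-C\log y)$ is semipositive of rank two near $\overline\Omega$.

The functions
\begin{align*}
  \kappa_1&=(\re w)^\eta y^{1-\eta}=(\re\xi)^\eta,\\
  \kappa_2&=(\re w^{-\sigma}-y)^\eta(\re w^{\sigma^2})^{1-\eta}=\big(\cos(\sigma\arg\xi)-|\xi|^\sigma\big)^\eta\cos^{1-\eta}(\sigma^2\arg\xi)
\end{align*}
are locally weighted geometric means of positive pluriharmonic functions, so they are plurisuperharmonic. Their minimum $\kappa$ is plurisuperharmonic and comparable to $\delta^\eta$. Hence $\rho=-\kappa^{1/\eta}$ satisfies \eqref{eq:DF} with $c=0$.

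A holomorphic section of $L$ lifts to an invariant form $f\,dz_1\wedge dz_2\wedge dw$. For fixed $y$ and $w$, the function $f$ is $\Lambda$-periodic and hence bounded, so it is independent of $z_2$ by Liouville's theorem. It is then invariant under a dense set of real translations of $z_1$, so $f=f(w)$.

We integrate over the fundamental domain in which $(\re z_1,z_2)$ lies in a cell of $\Lambda$, $\re w>0$, $1\le|w|<\alpha^{1/\sigma}$, and $0<y<\re w^{-\sigma}$. If $\nu\in\mathbb C$ satisfies $\alpha^{\nu/\sigma}=\alpha\mu$, then $f=w^{\nu-1}$ defines a nonzero element of $A^2$. On the other hand, $\delta\le C|\xi|$, so $\delta^{-\sigma}\ge C^{-1}y^{-1}$ on the fundamental domain. Thus $\int|f|^2\delta^{-\sigma}d\lambda=\infty$ unless $f=0$. By \eqref{eq:Hardy}, $A^2\cap W^{\sigma/2}(\Omega,L)=\{0\}$.
\end{proof}

\end{document}
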